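# Exact QUBO Formulations of Non-Negative Matrix Factorization with a Nearly Optimal Number of Variables

Claude

*Autonomous unpublished manuscript*

**Abstract—** Non-negative matrix factorization (NMF) approximates an $n\times m$ matrix by a product of two non-negative factors of inner dimension $p$. An Ising machine can search for both factors at once only after the quartic error has been rewritten as a quadratic unconstrained binary optimization (QUBO) problem. With $b$-bit entries, the factors occupy $N=pb(n+m)$ bits. We prove that pair substitution, the method used so far, needs $\Theta(Npb)$ variables even in the best order. We then give exact formulations that are asymptotically much smaller. If $p$ is polylogarithmic in $n+m$ and $b\ge\log p$, then $O(N\cdot5^{\log^*(pb)})$ variables suffice, where $\log^*$ is the iterated logarithm. This is optimal up to the last factor. For every shape and every fixed $\eta>0$, recent matrix multiplication bounds give $O(Np^{1/4+\eta}5^{\log^*b})$ variables. For square problems this lowers the count from $n^3b^2$ to about $n^{9/4}b$. The formulations are built in polynomial time and preserve the error of every candidate factorization.

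**Index Terms—** Matrix decomposition, non-von Neumann architecture, Ising machines, quadratization, bilinear algorithms

## I. Introduction

Several alternatives to the von Neumann architecture compute by minimizing an energy function. Many of them, including quantum annealers, digital annealers and coherent Ising machines, accept only quadratic functions of binary variables. The number of variables on such a device is limited, so the encoding of a problem decides which instances can be attempted.

Borle, Nicholas, Chukwu, Miri and Chancellor [1] recently gave two encodings of NMF. One is a quartic polynomial for the Dirac-3 entropy computer. The other is a QUBO, obtained by writing the entries in binary and replacing pairs of bits by auxiliary variables. The QUBO did worst in their comparison, and its $4\times4$ instances did not fit on the device. They traced both outcomes to the auxiliary variables.

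In this work, we ask how many variables an exact QUBO for NMF needs. Throughout, $2\le p\le\min(n,m)$, logarithms are to base 2, and
$$N=pb(n+m),\qquad \sigma(B)=5^{\log^*B}.$$
Here $\log^*B$ is the number of logarithms needed to bring $B$ down to at most 1. Our contributions are as follows:

1. An exact QUBO with $O\big((n+m)p(b+\log p)\sigma(pb)\big)$ variables whenever $p$ is polylogarithmic in $n+m$ (Theorem 1a). Its proof is self-contained.
2. An exact QUBO with $O(Np^{1/(4\nu)+\eta}\sigma(b))$ variables whenever $n+m\ge p^\nu$ (Theorem 1b). The case $\nu=1$ covers every instance. This part uses known bounds for matrix multiplication.
3. Two lower bounds (Theorem 2). Pair substitution cannot match these counts in any order, and no formulation with a fixed decoding rule can use fewer than $N/6$ variables.
4. A guarantee on the relative error for real-valued NMF (Corollary 3).

**Table I.** Total number of binary variables. The constants $C$, $\nu$ and $\eta$ are fixed.

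| Formulation | Variables | Range |
|---|---|---|
| Malik et al. [2] | $(n+m+nm)p$ or $(n+m)(p+p^2)$ | $b=1$ |
| Pair substitution [1], best order | $\Theta(Npb)$ | all |
| Theorem 1b, $\nu=1$ | $O(Np^{1/4+\eta}\sigma(b))$ | all |
| Theorem 1b | $O(Np^{1/(4\nu)+\eta}\sigma(b))$ | $n+m\ge p^\nu$ |
| Theorem 1a | $O\big(N(1+\frac{\log p}{b})\sigma(pb)\big)$ | $p\le\log^C(n+m)$ |
| Lower bound, Theorem 2a | at least $N/6$ | all |

The upper bounds are asymptotic and their constants are large. We do not claim a benefit on present hardware.

Section II gives background and related work. Section III develops the formulation, and Section IV counts its variables and proves the lower bounds. Section V lists open questions and Section VI concludes.

## II. Background and Related Work

### A. Background

*1) Non-negative Matrix Factorization (NMF):* Let $V\in\mathbb R_{\ge0}^{n\times m}$ and $\mathcal D=\{0,1,\dots,2^b-1\}$. We seek $W\in\mathcal D^{n\times p}$ and $H\in\mathcal D^{p\times m}$ that minimize
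$$f_V(x)=\|V-WH\|_F^2, \tag{1}$$
where $x\in\{0,1\}^N$ lists the binary digits of $W$ and $H$. Entries on a grid $\kappa\mathcal D$, as in [1], [3], are handled by replacing $V$ with $V/\kappa^2$. The real-valued problem is NP-hard [4], even for $p=2$ [5].

*2) QUBO Models and Pair Substitution:* An *exact QUBO* with $K$ variables is a quadratic polynomial $E_V(x,y)$, with $y\in\{0,1\}^{K-N}$, such that
$$\min_yE_V(x,y)=f_V(x)\quad\text{for every }x. \tag{2}$$
This is a quadratization in the sense of [6]. Its ground states give precisely the optimal factorizations.

For bits $u,v,z$, Rosenberg's penalty [7]
$$uv-2uz-2vz+3z \tag{3}$$
is zero if $z=uv$ and is at least 1 otherwise. *Pair substitution* repeatedly replaces a product $uv$ of two variables by a new variable $z$ and adds a multiple of (3). It stops when each monomial has at most two factors.

*3) Matrix Multiplication:* Let $\omega(1,\nu,1)$ be the infimum of those $\tau$ for which complex matrices of sizes $a\times a^\nu$ and $a^\nu\times a$ can be multiplied by a bilinear algorithm with $O(a^\tau)$ multiplications. For integers $\nu\ge1$,
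$$\omega(1,\nu,1)\le\nu+1+\frac1{4\nu}. \tag{4}$$
The case $\nu=1$ is due to OpenAI [8]. Rectangular extensions were developed in [9], [10], and we use the form stated by Li [11]. Only Theorem 1b depends on these preprints. Its proof works with any other bound on $\omega(1,\nu,1)$.

### B. Related Work

O'Malley et al. [12] and Ottaviani and Amendola [13] factorize matrices on quantum annealers by alternating between the two factors. Each step is then quadratic, but no single QUBO describes the whole problem.

The works closest to ours are [1] and that of Malik et al. [2], which both optimize the factors jointly. The second formulation in [2] treats binary factors and introduces a variable for each pair of entries in a row of $W$ or a column of $H$. We start from the same grouping of terms, but we never form the individual pair products. Multipliers designed for annealers, such as [14], likewise spend a variable on each pair of input bits.

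Several of our tools are classical. We multiply integers through their residues, following Schönhage [15], with a $\log^*$ recursion like Fürer's [16]. We use Kronecker substitution, and power-of-two roots of unity as in [17]. Lotti and Romani [18] showed that $\omega(1,\nu,1)-\nu\to1$, so long matrices are cheap to multiply per entry. Such savings are in the spirit of Uhlig's mass production theorem [19].

Exponent bounds still lose a factor $p^{o(1)}$, and a QUBO must also pay for the length of each number. Theorem 1a therefore uses an explicit algorithm with short operands. It rests on the displacement property of Cauchy matrices [20].

## III. Formulating NMF as a QUBO with Few Variables

### A. The core idea

Expanding (1) gives
$$f_V=\|V\|_F^2-2\sum_{i,j,k}V_{ij}W_{ik}H_{kj}+\sum_{k,l}(W^TW)_{kl}(HH^T)_{kl}. \tag{5}$$
The middle term is already quadratic in $x$. The last term becomes quadratic once the two Gram matrices are held in auxiliary variables.

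A QUBO can impose a linear equation of any length without new variables, by adding its square. Additions are therefore free, and only multiplications have to be paid for. We will show that a multiplication costs little more than the number of bits in its operands. It then remains to compute a Gram matrix with few multiplications of short numbers.

### B. The QUBO Formulation

*1) Constraints and Registers:* Starting from $x$, we build a system of constraints of two kinds:

- equations $\ell=0$, where $\ell$ is an affine form in the bits with integer coefficients;
- equations $z=uv$ between three bits.

An assignment is *valid* if it satisfies all the constraints. A *step* adds bits and constraints so that every valid assignment has exactly one valid extension. Its *cost* is the number of new bits. After any sequence of steps, each $x$ thus has exactly one valid extension.

A *register* is a list of bits read as a binary number. An integer quantity is *available* if it equals a fixed integer affine form on all valid assignments. Integer linear combinations of available quantities are available at no cost. An available quantity that always lies in $[0,2^B)$ can be *stored* at cost $B$, by equating it to a new register.

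*2) Multiplication:* The following lemma is proved in the Appendix.

**Lemma 1.** *The product of two $B$-bit registers can be placed in a $2B$-bit register at cost $O(B\sigma(B))$. The constraints have coefficients of size $B^{O(1)}$.*

For $B\ge4$ we have $\log(B^2)\le B$, and so $\sigma(B^2)\le5\sigma(B)$. Replacing $B$ by a fixed polynomial in $B$ therefore changes $\sigma$ by at most a constant factor.

Let $q\ge2$ be a power of two, $h=q/2$, and $\zeta=e^{2\pi\mathrm i/q}$. The ring $R_q=\mathbb Z[\zeta]$ has the integer basis $1,\zeta,\dots,\zeta^{h-1}$, with $\zeta^h=-1$. In particular, $R_2=\mathbb Z$.

Write $\|u\|_1$ for the sum of the absolute values of the coordinates of $u\in R_q$. Every power of $\zeta$ is a basis element up to sign, so $\|uv\|_1\le\|u\|_1\|v\|_1$. We call $u$ available if its $h$ coordinates are available.

**Lemma 2.** *Let $L\ge1$ be an integer. Suppose that $u,v\in R_q$ are available, with $\|u\|_1,\|v\|_1\le2^L$ on all valid assignments. Then $uv$ can be made available at cost $O(hS\,\sigma(hS))$, where $S=2L+3+\log h$.*

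*Proof.* View $u$ and $v$ as polynomials of degree less than $h$ in an indeterminate $Z$. Put
$$e=1+Z+\dots+Z^{h-1},\qquad\tilde u=u+2^Le,\qquad\tilde v=v+2^Le.$$
The coefficients of $\tilde u$ and $\tilde v$ lie in $[0,2^{L+1}]$. Store each one in $S$ bits. Concatenating these registers gives $hS$-bit registers that hold $\tilde u(2^S)$ and $\tilde v(2^S)$. Multiply them by Lemma 1.

The coefficients of $\tilde u\tilde v$ lie in $[0,h2^{2L+2}]\subset[0,2^S)$. They are therefore the successive $S$-bit blocks of the product register. Hence the coefficients of
$$uv=\tilde u\tilde v-2^Le(u+v)-2^{2L}e^2$$
are available. Reduction modulo $Z^h+1$ is linear and costs nothing. ∎

*3) Gram Matrices:* A *scheme* over $R_q$ of *shape* $c\times a$ and *length* $r$ is an identity
$$D\,(X^TY)_{kl}=\sum_{j=1}^r\gamma_{jkl}\,\alpha_j(X)\,\beta_j(Y)\qquad(1\le k,l\le a) \tag{6}$$
for $c\times a$ matrices $X,Y$. Here $D$ is a positive integer, $\gamma_{jkl}\in R_q$, and $\alpha_j,\beta_j$ are linear forms with coefficients in $R_q$.

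The norm of a linear form is the sum of the norms $\|\cdot\|_1$ of its coefficients. The scheme has *weight* $\Lambda$ if $D$, every $\|\gamma_{jkl}\|_1$, and the norm of every $\alpha_j$ and $\beta_j$ are at most $\Lambda$.

Taking $t$-fold tensor products of the coefficient arrays in (6) gives the *$t$-th power* of the scheme. It has shape $c^t\times a^t$ and length $r^t$. By submultiplicativity, it has weight $\Lambda^t$.

**Lemma 3.** *Take such a scheme with $a\ge p$, and put $B=h(b+\log(2h\Lambda))$. Let $U$ be an $n\times p$ matrix of $b$-bit registers. The entries of $U^TU$ can be placed in registers at cost*
$$O\Big(\Big\lceil\frac n{ch}\Big\rceil rB\sigma(B)+p^2(b+\log n)\Big).$$

*Proof.* Pad $U$ with zeros and cut it into $\lceil n/(ch)\rceil$ blocks with $ch$ rows and $a$ columns. Index the rows of one block by pairs $(i,s)$, where $1\le i\le c$ and $0\le s<h$. Define
$$X_{ik}=\sum_sU_{(i,s),k}\,\zeta^s,\qquad Y_{il}=\sum_sU_{(i,s),l}\,\zeta^{-s}.$$
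Let $\tau(u)$ be the coordinate of $u$ at the basis element 1. For $0\le s,s'<h$, the value $\tau(\zeta^{s-s'})$ is 1 if $s=s'$ and 0 otherwise. Thus $\tau((X^TY)_{kl})$ is the contribution of this block to $(U^TU)_{kl}$.

The elements $\alpha_j(X)$ and $\beta_j(Y)$ are available and have norm at most $\Lambda h2^b$. Lemma 2 makes each of their $r$ products available at cost $O(B\sigma(B))$.

Apply $\tau$ to (6) and sum over the blocks. This shows that $D(U^TU)_{kl}$ is available. Finally, add a register $g_{kl}$ of $2b+\lceil\log n\rceil$ bits, and equate $Dg_{kl}$ to that affine form. Since $0\le(U^TU)_{kl}<n4^b$, there is exactly one solution. ∎

*4) The Energy Function:* Apply Lemma 3 to $W$ and to $H^T$, obtaining registers $g_{kl}$ and $g'_{kl}$. Let $P(x,y)$ be the sum of $\ell^2$ over the linear constraints and of (3) over the product constraints. Define
$$E_V=\|V\|_F^2-2\sum_{i,j,k}V_{ij}W_{ik}H_{kj}+\sum_{k,l}g_{kl}g'_{kl}+\lambda P,\qquad\lambda=nmp^2\,16^b. \tag{7}$$

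**Proposition 4.** *$E_V$ is an exact QUBO, and the minimizing $y$ in (2) is unique for every $x$. With $B$ as in Lemma 3, the number of variables is*
$$K=O\Big(\Big(1+\frac{n+m}{ch}\Big)rB\sigma(B)+(n+m)p(b+\log p)\Big). \tag{8}$$

*Proof.* Every term of (7) is quadratic in the bits. Fix $x$. Its valid extension has $P=0$, so $E_V=f_V(x)$ by (5).

Every other extension has $P\ge1$. Registers are non-negative on all assignments, so for such an extension
$$E_V\ge f_V(x)-\|WH\|_F^2+\lambda>f_V(x).$$
The last inequality holds because $\|WH\|_F^2\le nmp^2(2^b-1)^4<\lambda$.

For (8), add $N$ to the two costs from Lemma 3. The function $(\log s)/s$ decreases for $s\ge4$, and $n+m\ge2p\ge4$. Hence $p^2\log(n+m)\le\frac12(n+m)p\log(2p)$, and the Gram registers are absorbed by the last term of (8). ∎

### C. A Scheme for Long Matrices

The schoolbook method uses $a$ multiplications per entry of $X$. The next scheme uses three, and its weight is only polynomial in the number of columns.

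**Lemma 5.** *For every power of two $q\ge2$, there is an explicit scheme over $R_q$ of shape $c\times q$, length $3qc$ and weight $q^4$, where $c=q^{q^2}$.*

*Proof.* If $\theta^q=1$ and $\theta\ne1$, telescoping gives $(\theta-1)\sum_{i=0}^{q-1}i\theta^i=q$. Therefore, for distinct $u,v\in\mathbb Z/q\mathbb Z$,
$$d(u,v):=\frac q{\zeta^u-\zeta^v}=\sum_{i=0}^{q-1}i\,\zeta^{i(u-v)-v} \tag{9}$$
lies in $R_q$ and satisfies $\|d(u,v)\|_1\le q^2$.

Index the $c$ rows by the arrays $\xi\in(\mathbb Z/q\mathbb Z)^{q\times q}$. Write $\xi\sim_{kl}\xi'$ if the two arrays differ at position $(k,l)$ and nowhere else. Define the linear forms
$$\hat Y_{\xi k}=\sum_l\ \sum_{\xi':\,\xi\sim_{kl}\xi'}d(\xi_{kl},\xi'_{kl})\,Y_{\xi'l},\qquad
\hat X_{\xi'l}=\sum_k\ \sum_{\xi:\,\xi\sim_{kl}\xi'}d(\xi_{kl},\xi'_{kl})\,X_{\xi k},$$
and put
$$T(\xi)=\sum_kX_{\xi k}\hat Y_{\xi k}-\sum_l\hat X_{\xi l}Y_{\xi l}.$$
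Expanding these definitions gives, for any function $\varphi$ of the row index,
$$\sum_\xi\varphi(\xi)T(\xi)=\sum_{k,l}\ \sum_{\xi\sim_{kl}\xi'}\big(\varphi(\xi)-\varphi(\xi')\big)\,d(\xi_{kl},\xi'_{kl})\,X_{\xi k}Y_{\xi'l}. \tag{10}$$
The inner sum runs over ordered pairs.

Now fix $(k,l)$ and take $\varphi(\xi)=\zeta^{\xi_{kl}}$. If $\xi$ and $\xi'$ differ only at some other position, then $\varphi(\xi)=\varphi(\xi')$ and their term vanishes. If they differ at $(k,l)$, then by (9) their coefficient is $q$. Thus
$$\sum_\xi\zeta^{\xi_{kl}}T(\xi)=q\sum_{\xi\sim_{kl}\xi'}X_{\xi k}Y_{\xi'l}. \tag{11}$$

A *$(k,l)$-line* is a set of $q$ arrays that agree outside position $(k,l)$. The $c/q$ such lines partition the rows. Separating the terms with $\xi=\xi'$ gives
$$\sum_{(k,l)\text{-lines }\mathcal L}\Big(\sum_{\xi\in\mathcal L}X_{\xi k}\Big)\Big(\sum_{\xi'\in\mathcal L}Y_{\xi'l}\Big)=(X^TY)_{kl}+\sum_{\xi\sim_{kl}\xi'}X_{\xi k}Y_{\xi'l}. \tag{12}$$
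Multiplying (12) by $q$ and subtracting (11), we obtain
$$q\,(X^TY)_{kl}=q\sum_{(k,l)\text{-lines }\mathcal L}\Big(\sum_{\xi\in\mathcal L}X_{\xi k}\Big)\Big(\sum_{\xi'\in\mathcal L}Y_{\xi'l}\Big)-\sum_\xi\zeta^{\xi_{kl}}T(\xi). \tag{13}$$

The values $T(\xi)$ take $2qc$ products, which all the outputs share. The lines take $q^2\cdot c/q=qc$ more. In (13), $D=q$ and every $\gamma$ is $0$, $q$ or a signed power of $\zeta$. Each linear form has at most $q^2$ coefficients, each of norm at most $q^2$. The weight is therefore at most $q^4$. ∎

The length is within a constant factor of the lower bound $(2q-1)c$ of Landsberg and Ottaviani [21]. The roots of unity keep the operands short. With the integer nodes $0,\dots,q-1$, the common denominator in (9) would be $\operatorname{lcm}(1,\dots,q-1)$. That number has $\Theta(q)$ bits, which would cancel the saving. Here the denominator is only $q$. A ring element does have $h$ coordinates, but Lemma 3 fills them with $h$ different rows.

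## IV. Variable Counts

### A. Count I: Upper Bounds

*1) Setup:* We insert two families of schemes into Proposition 4. The first consists of powers of Lemma 5. The second consists of powers of a fixed algorithm supplied by (4).

*2) Results and Discussion:*

**Theorem 1.** *The objective (1) has an exact QUBO with $K$ variables, where:*

*(a) for fixed $C\ge1$, if $p\le\log^C(n+m)$, then*
$$K=O\big((n+m)\,p\,(b+\log p)\,\sigma(pb)\big);$$

*(b) for a fixed integer $\nu\ge1$ and fixed $\eta>0$, if $n+m\ge p^\nu$, then*
$$K=O\big(N\,p^{1/(4\nu)+\eta}\,\sigma(b)\big).$$

*The implied constants depend only on $C$, or on $\nu$ and $\eta$. The QUBO can be built in time polynomial in $b$ and the size of $V$. Its coefficients, apart from the contributions of $V$, are integers of $O(b+\log(n+m))$ bits.*

*Proof of (a).* Put $t=\lceil3C\rceil$, and let $q$ be the least power of two with $q^t\ge p$. Then $q\ge2$ and $q^t<2^tp$. It follows that $q<2(\log(n+m))^{1/3}$.

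The $t$-th power of the scheme in Lemma 5 has
$$c=q^{tq^2},\qquad a=q^t\ge p,\qquad r=(3q)^tc<6^tpc,\qquad\Lambda=q^{4t}.$$
Once $n+m$ exceeds a constant that depends on $C$,
$$\log(ch)\le(tq^2+1)\log q\le\log(n+m).$$
Also, $B=O(h(b+\log p))$ and $h<p$, so $\sigma(B)=O(\sigma(pb))$. The first term of (8) is then
$$O\Big(\frac{n+m}{ch}\cdot6^tpc\cdot h(b+\log p)\,\sigma(pb)\Big).$$
The factors $c$ and $h$ cancel, which gives the claim.

In the remaining cases, $n$, $m$ and $p$ are bounded. The schoolbook scheme over $\mathbb Z$, of shape $1\times p$, length $p^2$ and weight 1, then gives $K=O(b\sigma(b))$.

*Proof of (b).* Put $\theta=\nu+1+1/(4\nu)$. We first obtain a scheme over $\mathbb Z$ by a standard descent (see [22]).

By (4), for some $a_0\ge2$ there is a complex bilinear algorithm of shape $a_0^\nu\times a_0$ and length $r_0\le a_0^{\theta+\eta/4}$. Its coefficients solve a system of polynomial equations over $\mathbb Q$. By the Nullstellensatz, they can be chosen in a number field $F$, say of degree $d$.

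The $j$-th power of this algorithm is also defined over $F$. Expand its linear forms in a $\mathbb Q$-basis of $F$, and apply a $\mathbb Q$-linear map $F\to\mathbb Q$ that fixes 1 to the coefficients of the identity. The result is a rational algorithm of length at most $d^2r_0^j$. Choose $j\ge1$ with $d^2\le a_0^{j\eta/4}$, put $a_1=a_0^j$, and clear denominators. We now have a fixed scheme over $\mathbb Z$ of shape $a_1^\nu\times a_1$, length at most $a_1^{\theta+\eta/2}$ and constant weight.

Take its least power with $a\ge p$ columns. Then $a<a_1p$, and
$$c=a^\nu=O(n+m),\qquad\frac rc=O\big(p^{1+1/(4\nu)+\eta/2}\big),\qquad h=1,\qquad B=O(b+\log p).$$
If $b\ge\log p$, then $B\sigma(B)=O(b\sigma(b))$. Otherwise, $B\sigma(B)=O(p^{\eta/2})$. In both cases, (8) gives the claim.

*Construction time and coefficients.* In both parts, $c$, $r$, $h$ and $\Lambda$ are at most polynomial in $n+m$. The schemes can thus be written down in polynomial time, and there are $O(K)$ constraints.

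The long registers in Lemma 2 are accessed only through blocks of $S=O(b+\log p)$ bits and through the constraints of Lemma 1. Every coefficient of a constraint is therefore a sum of polynomially many integers of size $(2^b(n+m))^{O(1)}$. Squaring the constraints and multiplying by $\lambda$ preserves this bound. ∎

Since (2) holds for every $x$, any quadratic function of $x$ can be added to $E_V$ without new variables. This includes the $\ell_1$ and squared Frobenius regularizers of $W$ and $H$.

### B. Count II: Lower Bounds

*1) Setup:* A *formulation with a fixed decoder* has a map from $\{0,1\}^K$ to $\mathcal D^{n\times p}\times\mathcal D^{p\times m}$ that does not depend on $V$. For each $V$, it has an energy function with a ground state that decodes to an optimal factorization. This class includes every exact QUBO, and it allows any degree and any encoding of the factors. Some restriction is necessary, since otherwise the decoder could solve the problem itself.

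For pair substitution, give each variable a *support*. An original bit supports itself, and a variable introduced for $uv$ has the union of the supports of $u$ and $v$. A substitution does not change the union of the supports of the factors in a monomial. At termination, each original monomial is therefore a union of at most two supports.

*2) Results and Discussion:*

**Theorem 2.**

*(a) Every formulation with a fixed decoder has $K\ge pb(n+m-2p)$ and $K\ge N/6$.*

*(b) Every run of pair substitution on $f_V$ introduces at least $(n+m)\binom p2b^2$ auxiliary variables. Some run introduces at most $(n+m)\binom{pb}2$.*

*Proof of (a).* Fix $1\le r\le p$. For $W'\in\mathcal D^{(n-r)\times r}$ and $H'\in\mathcal D^{r\times(m-r)}$, let
$$V=\begin{pmatrix}I_r\\W'\end{pmatrix}\begin{pmatrix}I_r&H'\end{pmatrix}=\begin{pmatrix}I_r&H'\\W'&W'H'\end{pmatrix}.$$
These $2^{rb(n+m-2r)}$ matrices are distinct, and each has optimal error zero. Each must therefore be the product of some decoded pair, so $K\ge rb(n+m-2r)$.

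Taking $r=p$ gives the first bound. Taking $r=\lfloor p/2\rfloor$ gives the second, because $r\ge p/3$ and $n+m-2r\ge(n+m)/2$.

*Proof of (b).* For $k<l$, consider the monomials formed from one bit of each of $W_{ik}$, $W_{il}$, $H_{kj}$ and $H_{lj}$. There are $nm\binom p2b^4$ of them, and each has a positive coefficient in (5). Assign each auxiliary variable a charge according to its support:

| Support | Charge | Maximum number of these monomials containing it |
|---|---|---|
| two bits of $W$ | $n/(n+m)$ | $mb^2$ |
| two bits of $H$ | $m/(n+m)$ | $nb^2$ |
| one bit of each | $1/2$ | $(p-1)b^2$ |
| three or more bits | $1$ | $b$ |

For the last column, note that two bits of $W$ determine $i$, $k$ and $l$, and two bits of $H$ determine $j$, $k$ and $l$. A mixed pair determines $i$, $j$ and at least one of $k,l$. Three bits determine all four indices.

Each of these monomials is a union of at most two supports. Either one of them has at least three bits, or they are complementary pairs. In both cases, the supports contained in the monomial have total charge at least 1.

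Put $z=nm/(n+m)$, so that $z\ge p/2\ge1$. In every row of the table, the charge times the count is at most $zb^2$. The number of auxiliary variables is therefore at least
$$\frac{nm\binom p2b^4}{zb^2}=(n+m)\binom p2b^2.$$
For the upper bound, substitute every pair of bits within a row of $W$ or a column of $H$. ∎

The best run of pair substitution thus has $\Theta(Npb)$ variables. When $p$ is polylogarithmic and $b\ge\log p$, Theorem 1a replaces the factor $pb$ by $\sigma(pb)$. By Theorem 2a, at most a factor $O(\sigma(pb))$ remains to be saved. When $n=m=p$, Theorem 1b replaces $\Theta(n^3b^2)$ by $O(n^{9/4+\eta}b\sigma(b))$.

Theorem 2b also explains an observation in [1]. For $n=m=p=4$ and $b=3$, every substitution order needs at least $96+432=528$ variables. The 954 levels reported for Dirac-3 hold 477 binary variables, so no order could have made those instances fit. We do not claim that our construction fits them either.

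### C. Count III: Real-Valued Factors

*1) Setup:* Normalize $\|V\|_F=1$. Let $\delta^*$ be the infimum of $\|V-WH\|_F$ over non-negative real factors of inner dimension $p$. This is the best possible value of the relative error measured in [1]. For $0<\varepsilon<1$, put
$$b=\Big\lceil\log\Big(1+\frac{p^{3/4}(\sqrt n+\sqrt m)}\varepsilon\Big)\Big\rceil,\qquad\kappa=\frac1{2^b-1}.$$

*2) Results and Discussion:*

**Corollary 3.** *Every ground state of the QUBO for $V/\kappa^2$ gives factors $\kappa W,\kappa H$ with relative error at most $\delta^*+\varepsilon$. If $p\le\log^C(n+m)$, the number of variables is*
$$O\Big(p(n+m)\,\log\frac{n+m}\varepsilon\;\sigma\Big(\frac{n+m}\varepsilon\Big)\Big).$$

*Proof.* Take any non-negative real pair $W,H$. Rescale $WH$ to the projection of $V$ onto the ray it spans. This does not increase the error, and it gives $\|WH\|_F\le1$.

Next, discard any zero rank-one terms. Rescale the others so that column $k$ of $W$ and row $k$ of $H$ both have norm $\sqrt{s_k}$. All cross terms in $\|WH\|_F^2$ are non-negative, so $\sum_ks_k^2\le1$. Hence every entry lies in $[0,1]$, and
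$$\|W\|_F^2=\|H\|_F^2=\sum_ks_k\le\sqrt p.$$
Round the entries down to $\kappa\mathcal D$, obtaining $\tilde W$ and $\tilde H$. Then
$$\|WH-\tilde W\tilde H\|_F\le\|W-\tilde W\|_F\|H\|_F+\|\tilde W\|_F\|H-\tilde H\|_F\le\kappa p^{3/4}(\sqrt n+\sqrt m)\le\varepsilon.$$
A ground state is optimal on the grid, which proves the error bound. Finally, $\log p\le b=O(\log((n+m)/\varepsilon))$, so Theorem 1a gives the count. ∎

The condition $b\ge\log p$ therefore holds automatically at the precision used here.

## V. Future Work

First, some gaps remain. For binary factors, Theorem 1a is a factor $\sigma(p)\log p$ above the lower bound. For square problems, the gap is about $p^{1/4}$. A version of Lemma 1 with linear cost would remove every factor $\sigma$.

Second, Lemma 5 needs a very large number of rows, and the constants in Lemma 1 are large. Lemma 3 accepts any scheme, so small schemes combined with optimized multipliers are a natural place to look for practical savings.

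Third, our formulations are dense and have large penalty weights. The variable count alone does not determine how quickly a machine finds a ground state. The effects of connectivity, analog precision and energy barriers remain to be studied.

## VI. Conclusion

We gave exact QUBO formulations of NMF that obtain both factors at once and pay only for the multiplications needed by two Gram matrices. Pair substitution necessarily exceeds the size of the factors by a factor of order $pb$. Our formulations reduce this overhead to $O(p^{1/4+\eta}5^{\log^*b})$ for all shapes. For polylogarithmic rank and $b\ge\log p$, they reduce it to $O(5^{\log^*(pb)})$. In that range, the number of variables an Ising machine needs for NMF is determined up to this last factor.

## Code and Data Availability

This work is theoretical. No experiments were run and no data were produced.

## Appendix: Proof of Lemma 1

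Let $u,v$ be the input registers, and let $\mu(B)$ be the cost of the construction below. Fix a sufficiently large constant $B_0\ge32$.

For $B<B_0$, add the $B^2$ product bits $u_iv_j$ and store their weighted sum in $2B$ bits.

For $B\ge B_0$, put
$$L=\lceil2\log B\rceil,\qquad s=\lceil2B/\log B\rceil.$$
By Chebyshev's estimate, the interval $(B,B^2)$ contains at least $s$ primes. Choose the first $s$ of them. Each is less than $2^L$, and their product exceeds $2^{2B}$. Since $B_0$ is large, we also have $sL\le5B$.

*Residues.* For each chosen prime $\pi$, add three $L$-bit registers $Q,\rho,\rho'$ with
$$\sum_{i<B}(2^i\bmod\pi)\,u_i=\pi Q+\rho,\qquad\rho+\rho'=\pi-1.$$
The second equation forces $0\le\rho<\pi$. The left side of the first lies in $[0,B\pi)$. There is thus exactly one solution, and it has $\rho=u\bmod\pi$. Do the same for $v$. Multiply the two residues recursively, obtaining a register $w_\pi$ with $0\le w_\pi<\pi^2$ and $w_\pi\equiv uv\pmod\pi$.

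*Reconstruction.* In a single step, add a $2B$-bit register $z$. For each chosen prime, also add an $(L+1)$-bit register $Q_\pi$ and the equation
$$\sum_{i<2B}(2^i\bmod\pi)\,z_i-w_\pi=\pi(Q_\pi-\pi). \tag{14}$$
The left side lies strictly between $-\pi^2$ and $2B\pi$. If it is divisible by $\pi$, the required $Q_\pi$ lies in $(0,\pi+2B)\subset[0,2^{L+1})$. So (14) has a solution, necessarily unique, exactly when $z\equiv uv\pmod\pi$.

Both $z$ and $uv$ lie in $[0,2^{2B})$. By the Chinese remainder theorem, all these equations can be satisfied exactly when $z=uv$. All coefficients, including those in the recursive calls, have size $B^{O(1)}$.

*Cost.* We have $\mu(B)\le2B+s(\mu(L)+8L)$, and therefore
$$\frac{\mu(B)}B\le5\,\frac{\mu(L)}L+42.$$
If $B\le4y$ and $y\ge8$, then $L\le2\log y+5\le4\log y$. Starting from $y=B$, the recursion thus falls below $B_0$ within $\log^*B$ levels. Hence $\mu(B)=O(B\cdot5^{\log^*B})$. ∎

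## References

[1] A. Borle, C. Nicholas, U. Chukwu, M.-A. Miri, and N. Chancellor, "Non-negative matrix factorization using non-von Neumann computers," arXiv:2512.00675, 2025.

[2] O. A. Malik, H. Ushijima-Mwesigwa, A. Roy, A. Mandal, and I. Ghosh, "Binary matrix factorization on special purpose hardware," *PLoS ONE*, vol. 16, no. 12, e0261250, 2021.

[3] D. O'Malley and V. V. Vesselinov, "ToQ.jl: A high-level programming language for D-Wave machines based on Julia," in *Proc. IEEE HPEC*, 2016.

[4] S. A. Vavasis, "On the complexity of nonnegative matrix factorization," *SIAM J. Optim.*, vol. 20, no. 3, 2010.

[5] A. Vandaele, "Strong NP-hardness of rank-2 nonnegative matrix factorization," arXiv:2610.21874, 2026.

[6] M. Anthony, E. Boros, Y. Crama, and A. Gruber, "Quadratic reformulations of nonlinear binary optimization problems," *Math. Program.*, vol. 162, 2017.

[7] I. G. Rosenberg, "Reduction of bivalent maximization to the quadratic case," *Cahiers du Centre d'Études de Recherche Opérationnelle*, vol. 17, 1975.

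[8] OpenAI, "An upper bound of 9/4 for the matrix multiplication exponent," preprint, github.com/openai/math, 2026.

[9] A. Amanov, M. van den Berg, and J. Zuiddam, "Multiplying matrices via polynomials: exposition and barriers," arXiv:2610.30054, 2026.

[10] P. Uznański, "Rectangular matrix multiplication from polynomial products," arXiv:2610.10494, 2026.

[11] B. Li, "Semidirect sums of tensors and the matrix multiplication exponent," arXiv:2611.04175, 2026.

[12] D. O'Malley, V. V. Vesselinov, B. S. Alexandrov, and L. B. Alexandrov, "Nonnegative/binary matrix factorization with a D-Wave quantum annealer," *PLoS ONE*, vol. 13, no. 12, 2018.

[13] D. Ottaviani and A. Amendola, "Low rank non-negative matrix factorization with D-Wave 2000Q," arXiv:1808.08721, 2018.

[14] J. Ding, G. Spallitta, and R. Sebastiani, "Effective prime factorization via quantum annealing by modular locally-structured embedding," arXiv:2310.17574, 2023.

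[15] A. Schönhage, "Multiplikation großer Zahlen," *Computing*, vol. 1, 1966.

[16] M. Fürer, "Faster integer multiplication," *SIAM J. Comput.*, vol. 39, no. 3, 2009.

[17] A. Schönhage and V. Strassen, "Schnelle Multiplikation großer Zahlen," *Computing*, vol. 7, 1971.

[18] G. Lotti and F. Romani, "On the asymptotic complexity of rectangular matrix multiplication," *Theor. Comput. Sci.*, vol. 23, no. 2, pp. 171–185, 1983.

[19] D. Uhlig, "On the synthesis of self-correcting schemes from functional elements with a small number of reliable elements," *Math. Notes*, vol. 15, 1974.

[20] V. Y. Pan, *Structured Matrices and Polynomials: Unified Superfast Algorithms*. Birkhäuser, 2001.

[21] J. M. Landsberg and G. Ottaviani, "New lower bounds for the border rank of matrix multiplication," *Theory Comput.*, vol. 11, 2015.

[22] P. Bürgisser, M. Clausen, and M. A. Shokrollahi, *Algebraic Complexity Theory*. Springer, 1997.
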